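\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{Unbounded order completeness for arbitrary vector lattices and
lattice-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Azouzi showed that universal completeness and uo-completeness coincide for
Archimedean vector lattices. We remove the Archimedean property, the scalars
and commutativity: a lattice-ordered group is laterally complete and order
Cauchy complete if and only if all of its bands are uo-complete, and if and only
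if it is complete for Papangelou's $\alpha$-convergence. It follows that the
Dedekind--MacNeille completion of any laterally complete lattice-ordered group
is laterally complete.
\end{abstract}

\section{Introduction}

We are concerned with the relation between two kinds of completeness, the
existence of suprema and the convergence of Cauchy nets. Improving a result of
Li and Chen \cite{LC}, Azouzi \cite{Az} proved that an Archimedean vector
lattice is universally complete exactly when its uo-Cauchy nets are
uo-convergent. Taylor \cite{Ta} obtained analogues for norm bounded nets and for
minimal topologies, and Bilokopytov \cite[Proposition 3.20]{Bi} extended the
theorem to pervasive Archimedean ordered vector spaces. The Archimedean property
is assumed in all of these results, and without it a uo-complete vector lattice
need not even be laterally complete (Example \ref{Lex}).

Our main result (Theorem \ref{Main}) is a form of Azouzi's theorem which holds
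in every vector lattice, and indeed in every lattice-ordered group
($\ell$-group), commutative or not. It says that lateral completeness together
with the convergence of order Cauchy nets is equivalent to the uo-completeness
of all bands. In the Archimedean case one band, the whole space, is enough, and
Azouzi's theorem is recovered.

The proof goes through the $\alpha$-convergence of Papangelou \cite{Pa}, which
is weaker than uo-convergence and agrees with it in Archimedean $\ell$-groups.
Ball and Davis \cite{BD} constructed the $\alpha$-completion of an $\ell$-group
by iterating a Cauchy construction, and showed that it is laterally complete and
Dedekind--MacNeille complete. Theorem \ref{Main} includes the converse: these two
properties imply $\alpha$-completeness. The $\alpha$-completion was studied
further by Ball in \cite{Ba2}. We have not been able to consult that paper, and
so have not compared it with our statements on $\alpha$-convergence.

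Section 2 develops the tools. Its principal result, Theorem \ref{Cover}, says
that a positive $\alpha$-limit $k$ of elements of a laterally complete order
dense $\ell$-subgroup $G$ satisfies $k\leq g\leq k^{N}$ for some $g\in G$, where
$N$ is an absolute constant. This takes over the role played by the
sup-completion in \cite{Az}. In Section 3 we prove the main theorem. We then
characterize the $\ell$-groups which are themselves uo-complete, describe the
$\alpha$-completion, and show by two examples what changes outside the
Archimedean class. We treat nets only, and do not consider the sequential
variant of Azouzi's theorem.

\section{Lateral completeness and $\alpha$-convergence}

We write $\ell$-groups multiplicatively, with identity $e$, and put
$G_{+}=\{x:x\geq e\}$, $x^{+}=x\vee e$ and $|x|=x\vee x^{-1}$. The following
standard facts (see \cite{Da}) will be used freely. Translations and the maps
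$x\mapsto x\wedge u$ preserve existing suprema. Disjoint positive elements
satisfy $ab=a\vee b$. For $a,b,u\geq e$ and all $x,y$,
\[
x^{+}\wedge(x^{-1})^{+}=e,\qquad|xy|\leq|x||y||x|,\qquad
(ab)\wedge u\leq(a\wedge u)(b\wedge u).
\]
An $\ell$-subgroup $G$ of $H$ is \textit{order dense} if every $h>e$ in $H$
majorizes some $g>e$ in $G$. If $G$ is order dense or convex in $H$, then suprema
in $G$ are also suprema in $H$. We call $G$ \textit{laterally complete} if every
disjoint family in $G_{+}$ has a supremum.

By Holland's theorem \cite{Ho}, every $\ell$-group can be represented as a group
of order automorphisms $t\mapsto tx$ of a chain $T$, with pointwise lattice
operations. Given such a representation, we put
\[
[x<y]=\{t\in T:tx<ty\},\qquad s(x)=\{t\in T:tx\neq t\}.
\]
The phrase ``$x\leq y$ on $E$'' means that $tx\leq ty$ for every $t\in E$, and
similarly for $<$ and $=$. A \textit{cell} is a set $s(c)$ with $c>e$. Since
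$[x<y]=s((yx^{-1})^{+})$, the set $[x<y]$ is a cell unless it is empty. The next
properties are immediate from the facts above.

\begin{enumerate}
\item[P1)] A non-empty intersection of finitely many cells is a cell. If
$p=s(c)$ is a cell, so is $px=s(x^{-1}cx)$.

\item[P2)] If $g=\sup g_{\lambda}$ with $g_{\lambda}\geq e$, then a cell which
meets no $s(g_{\lambda})$ does not meet $s(g)$.
\end{enumerate}

\begin{definition}
\upshape A net $(x_{i})$ in $G$ is \textit{$\alpha$-null} if for every $g>e$
there is $h<g$ such that eventually $|x_{i}|\wedge g\leq h$. It
\textit{$\alpha$-converges} to $x$, written $x_{i}\rightarrow x$, if
$(x_{i}x^{-1})$ is $\alpha$-null. It is \textit{$\alpha$-Cauchy} if both double
nets $(x_{i}x_{j}^{-1})$ and $(x_{i}^{-1}x_{j})$ are $\alpha$-null. We call $G$
\textit{$\alpha$-complete} if every $\alpha$-Cauchy net $\alpha$-converges.
\end{definition}

When we say that an inequality holds eventually on a cell, the index from which
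it holds is the same for all points of the cell.

\begin{lemma}
\label{Local}For a net $(x_{i})$ in a represented $\ell$-group $G$ the following
are equivalent.

\begin{enumerate}
\item[(i)] $(x_{i})$ is $\alpha$-null.

\item[(ii)] Whenever $y<z$ on a cell $p$, there are a cell $q\subset p$ and
$v,w\in G$ such that eventually $y|x_{i}|\leq v<z$ and $y<w\leq z|x_{i}|^{-1}$
on $q$.

\item[(iii)] For every $u>e$ there is a cell on which eventually $|x_{i}|<u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). Write $py=s(c)$ with $c>e$, and let
$g=(y^{-1}z)^{+}\wedge c$, so that $s(g)=py$. Choose $h<g$ as in the definition.
As $h\geq e$, the cell $[h<g]$ lies in $py$, and on it we eventually have
$|x_{i}|\leq h<y^{-1}z$. The first pair of inequalities therefore holds with
$q=[h<g]y^{-1}$ and $v=yh$. Reversing the orders of $T$ and $G$ changes neither
the cells nor the $\alpha$-null nets. So the same argument gives the second pair
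on a smaller cell.

(ii)$\Rightarrow$(iii). Take $y=e$ and $z=u$.

(iii)$\Rightarrow$(i). Let $g>e$. We first find $v\in G$ and a cell $q$ on which
eventually $|x_{i}|\leq v<g$. If some $v$ satisfies $e<v<g$ on a cell $s(c)$,
$c>e$, apply (iii) to $v^{+}\wedge c$. If there is no such $v$, apply (iii) to
$g$; on the resulting cell $|x_{i}|<g$ forces $|x_{i}|=e$, and we take $v=e$. Now
write $q=s(d)$ with $d>e$, and let $h=(v\vee d^{-1}g)\wedge g$. Then $h=g$ off
$q$ and $v\leq h<g$ on $q$. Hence $h<g$ and eventually
$|x_{i}|\wedge g\leq h$.
\end{proof}

Let $(x_{i})$ and $(y_{i})$ be $\alpha$-null and let $u>e$. By (ii), eventually
$|x_{i}|\leq v<u$ on some cell, and eventually $v|y_{i}|<u$ on a smaller one. So
$(|x_{i}||y_{i}|)$ is $\alpha$-null, and it follows that products of
$\alpha$-null nets are $\alpha$-null. Conjugation by a fixed element also
preserves $\alpha$-null nets, and
\begin{equation}
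|x^{+}(y^{+})^{-1}|\leq|xy^{-1}|,\qquad|(x^{+})^{-1}y^{+}|\leq|x^{-1}y|.
\label{Birk}
\end{equation}
Thus the group and lattice operations are $\alpha$-continuous. The only constant
$\alpha$-null net is $e$, so limits are unique and preserve the order. In
particular, if $x_{i}\leq x$ and $x_{i}\rightarrow x$, then $x=\sup x_{i}$, and
an increasing net $\alpha$-converges to $x$ if and only if its supremum is $x$.
We record two more consequences of Lemma \ref{Local}.

\begin{enumerate}
\item[P3)] If $x_{i}\rightarrow x$ and $y<x$ on a cell $p$, then eventually
$y<x_{i}$ on some cell $q\subset p$. The same holds with $>$ in place of $<$.

\item[P4)] If $G$ is order dense in $H$, then a net in $G$ is $\alpha$-null in
$G$ if and only if it is $\alpha$-null in $H$.
\end{enumerate}

For P3), apply (ii) to $(x^{-1}x_{i})$. For P4), use (iii) in a representation
of $H$, noting that every cell of $H$ contains a cell of $G$.

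The next proposition is the first step of the construction of Ball and Davis
\cite{BD}. We include a proof to keep the paper self-contained.

\begin{proposition}
\label{Cauchy}Let $G$ be an $\ell$-group and $I$ a directed set. The
$\alpha$-Cauchy nets indexed by $I$ form an $\ell$-subgroup of $G^{I}$, in which
the $\alpha$-null nets form a convex normal $\ell$-subgroup. The quotient
$G_{I}$ contains $G$ as an order dense $\ell$-subgroup, and every
$\alpha$-Cauchy net indexed by $I$ $\alpha$-converges in $G_{I}$ to its class.
\end{proposition}

\begin{proof}
Let $(x_{i})$ be $\alpha$-Cauchy and $(z_{i})$ be $\alpha$-null, over any index
set. We claim that $(x_{i}z_{i}x_{i}^{-1})$ is $\alpha$-null. We may assume
$z_{i}\geq e$. Given $u>e$, two applications of Lemma \ref{Local}(ii) give
$v,w\in G$, an index $j$ and a cell on which
\[
x_{i}x_{j}^{-1}\leq v<w\leq ux_{i}x_{j}^{-1}\qquad\text{for all }i\geq j.
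\]
On a smaller cell we eventually have $vx_{j}z_{i}<wx_{j}$, and so
$x_{i}z_{i}\leq vx_{j}z_{i}<wx_{j}\leq ux_{i}$. The claim follows from Lemma
\ref{Local}(iii).

Inverses of $\alpha$-Cauchy nets are $\alpha$-Cauchy by definition. The first
assertion now follows from the claim, from (\ref{Birk}) and from the identity
\begin{equation}
(x_{i}y_{i})(x_{j}y_{j})^{-1}=x_{i}(y_{i}y_{j}^{-1})x_{i}^{-1}\cdot
x_{i}x_{j}^{-1}.\label{Prod}
\end{equation}
The constant nets embed $G$ in $G_{I}$.

An element $h>e$ of $G_{I}$ is the class of a positive net $(x_{i})$ which is not
$\alpha$-null. So there is $u>e$ in $G$ such that on no cell is $x_{i}<u$
eventually. By Lemma \ref{Local}(ii) there are $w\in G$, $c>e$ and $i_{0}$ with
$e<w\leq ux_{j}^{-1}x_{i}$ on $s(c)$ for $i,j\geq i_{0}$. Fix $i\geq i_{0}$. On
$s(c)\cap[x_{i}<w]$ we have $x_{i}<ux_{j}^{-1}x_{i}$, that is $x_{j}<u$, for all
$j\geq i_{0}$. This set must therefore be empty. Thus
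$e<w^{+}\wedge c\leq x_{i}$ for $i\geq i_{0}$, and $G$ is order dense in $G_{I}$.

Finally, let $h$ be the class of any $\alpha$-Cauchy net $(x_{i})$, and let
$e<g\in G$. Choose $g'<g$ and $i_{0}$ with $|x_{i}x_{j}^{-1}|\wedge g\leq g'$ for
$i,j\geq i_{0}$. Then $|x_{i}h^{-1}|\wedge g\leq g'$ for $i\geq i_{0}$. In a
representation of $G_{I}$ we thus eventually have $|x_{i}h^{-1}|<g$ on
$[g'<g]$. By order density and Lemma \ref{Local}(iii), $x_{i}\rightarrow h$.
\end{proof}

\textit{For the rest of this section, $G$ is a laterally complete order dense
$\ell$-subgroup of an $\ell$-group $H$, and every element of $H$ is the
$\alpha$-limit of a net in $G$.} We fix a representation of $H$ on a chain $T$,
and cells are the cells of $H$.

There are no band projections at our disposal, and the next lemma is a
substitute for them. Its first step adapts a device familiar from the proofs
that laterally complete Archimedean spaces have projections \cite{VG,Be2}: an
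element is cut into layers which fall into finitely many disjoint families.

\begin{lemma}
\label{Comp}Let $a\in G_{+}$ and let $F$ be a union of cells with $Fa=F$. There
is $f\in G_{+}$ such that $f=a$ on $F$, and $f\leq x$ for every $x\in G_{+}$
which satisfies $a^{2}\leq x$ on $F$.
\end{lemma}

\begin{proof}
Let $D=\{d\in G_{+}:d=e\text{ on }F\}$. This set is closed under products,
finite suprema, conjugation by $a^{\pm1}$ and passing to smaller elements of
$G_{+}$. By P2) it is closed under suprema of disjoint families. Call $b\in G$ a
\textit{component} if $tb\in\{t,ta\}$ for all $t$. If $b=\sup b_{\lambda}$ with
$e\leq b_{\lambda}\leq a$, and $b=a$ on every $s(b_{\lambda})$, then $b$ is a
component. Indeed, $[e<b]\cap[b<a]$ meets no $s(b_{\lambda})$, so it is empty by
P1) and P2).

\textit{Step 1. If $d\in D$ and $t_{0}a\leq t_{0}d$, then some component
$b\in D$ satisfies $t_{0}b=t_{0}a$.}

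Let $\mathcal{E}$ consist of the sets $E\subset T$ on which $a\leq c$ for some
$c\in D$. It contains $\{t_{0}\}$, and it is closed under finite unions and
under $E\mapsto Ea^{\pm1}$. For such $E$ and $c$, the element $c'=ca^{-1}ca$ of
$D$ satisfies $a^{2}\leq c'$ on $E$. Hence $(c'a^{-1})^{+}\wedge a$ belongs to
$D$ and equals $a$ on $E$. Its support lies in $[a<c']$, and so belongs to
$\mathcal{E}$.

We can therefore choose recursively $f_{n}\in D$ with $f_{n}\leq a$ and
$S_{n}:=s(f_{n})\in\mathcal{E}$, such that $f_{n}=e$ for $n<0$,
$t_{0}f_{0}=t_{0}a$, and
\[
f_{n+1}=a\quad\text{on }S_{n}\cup S_{n}a^{-1}.
\]
Then $f_{n}\leq f_{n+1}$ and $S_{n}\cup S_{n}a^{-1}\subset S_{n+1}$. For $n\geq0$
put $v_{n}=f_{n+1}f_{n-2}^{-1}$. We have $e\leq v_{n}\leq f_{n+1}$ and
$s(v_{n})\subset S_{n+1}\setminus S_{n-3}$, so $v_{n}\wedge v_{m}=e$ when
$|n-m|\geq4$. Splitting the indices modulo $4$, we see that $b=\sup v_{n}$ exists
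and belongs to $D$. If $t\in S_{n}\setminus S_{n-1}$, then $tf_{n+1}=ta$ and
$ta\notin S_{n-2}$, whence $tv_{n}=ta$. Thus $b=a$ on $\bigcup S_{n}$, and $b$ is
the required component.

\textit{Step 2.} Let $b\in D$ now be the supremum of a maximal disjoint family of
components in $D\setminus\{e\}$, with $b=e$ if the family is empty. Then $b$ is
a component, so $s(b)a=s(b)$. Hence $f=ab^{-1}$ equals $e$ on $s(b)$ and equals
$a$ elsewhere, in particular on $F$.

Let $x\in G_{+}$ satisfy $a^{2}\leq x$ on $F$. For $t\in F$ we have
$t\leq ta^{-2}x$, that is $tx^{-1}a^{2}\leq t$. So $d=(x^{-1}a^{2})^{+}$ belongs
to $D$. Suppose that $tx<tf$ for some $t\in T$, and put $t_{0}=tx$. Then
$t\leq t_{0}<tf=ta$, so $t_{0}\in s(f)$ and $t_{0}d\geq ta^{2}>t_{0}a$. By Step 1
there is a component $b'\in D$ with $t_{0}b'=t_{0}a$. But then $b'\wedge f$ is a
component in $D\setminus\{e\}$ disjoint from $b$, contrary to maximality. Hence
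$f\leq x$.
\end{proof}

Lemma \ref{Comp} needs information about $x$ along whole orbits, whereas P3)
gives information only on finitely many translates of a cell. The following
lemma closes this gap. Once $k\in H_{+}$ is fixed, we write $t+n$ for $tk^{n}$
and $p+n$ for $pk^{n}$, where $n\in\mathbb{Z}$.

\begin{lemma}
\label{Window}Let $k\in H_{+}$. Every cell $p\subset s(k)$ contains a cell $p'$
with the following property. For each cell $q\subset p'$ there is $f\in G_{+}$
such that $k\leq f$ on $q$, and $f\leq x$ for every $x\in G_{+}$ satisfying
\begin{equation}
(t-12)x\geq t+12\qquad\text{for all }t\in q.\label{Jump}
\end{equation}
\end{lemma}

\begin{proof}
Apply P3) finitely many times to a net in $G_{+}$ converging to $k^{2}$. After
shrinking $p$, we obtain $a\in G_{+}$ with $k<a<k^{3}$ on $p+n$ for
$n=-3,0,3,6,9$. For $t\in p$ this gives $t-12<ta^{-1}$ and $ta^{4}<t+12$. So, for
$q\subset p$, condition (\ref{Jump}) implies
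\begin{equation}
tx\geq ta^{-1}x\geq ta^{4}\qquad\text{for all }t\in q.\label{Jump2}
\end{equation}

\textit{Case 1. For all $t\in p$ and $y\in G_{+}$, the inequality $ty\geq ta^{4}$
implies $ta^{n}y\geq ta^{n+2}$ for every $n\in\mathbb{Z}$.}

Take $p'=p$. Given $q$, let $F=\bigcup_{n\in\mathbb{Z}}qa^{n}$. Every
$x\in G_{+}$ satisfying (\ref{Jump2}) has $a^{2}\leq x$ on $F$, so Lemma
\ref{Comp} provides $f$.

\textit{Case 2. There are $t\in p$, $y\in G_{+}$ and $n\in\mathbb{Z}$ with
$ty\geq ta^{4}$ and $ta^{n}y<ta^{n+2}$.}

The element $u=(ya^{-2})^{+}$ fixes $ta^{n}$, and $tu\geq ta^{2}>t$. The orbit
$(tu^{r})_{r\in\mathbb{Z}}$ is strictly increasing, and one half of it lies
between $t$ and $ta^{n}$. Hence some interval $[ta^{j},ta^{j+1}]$ contains
infinitely many of its points, and so contains four consecutive ones,
$tu^{r-1},\dots,tu^{r+2}$. The element $c=a^{j}u^{-r}$ of $G$ then satisfies
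\[
tc\leq tu^{-1}<t,\qquad tac\geq tu^{2}>ta^{2}.
\]
For $b=(aca^{-1})\wedge(c^{-1}a)$ it follows that
\[
ta^{-1}b\leq tca^{-1}<ta^{-1},\qquad tb>ta,\qquad
ta^{2}b\leq ta^{2}c^{-1}a<ta^{2}.
\]
So the set
\[
p'=p\cap[a^{-1}b<a^{-1}]\cap[a<b]\cap[a^{2}b<a^{2}]
\]
contains $t$ and is a cell. For every $t'\in p'$ the element $b^{+}$ fixes
$t'a^{-1}$ and $t'a^{2}$, so the $b^{+}$-orbit of $t'$ stays between these two
points. Given a cell $q\subset p'$, let
$F=\bigcup_{m\in\mathbb{Z}}q(b^{+})^{m}$. If $x$ satisfies (\ref{Jump2}) and
$t''$ is in the $b^{+}$-orbit of $t'\in q$, then
\[
t''x\geq t'a^{-1}x\geq t'a^{2}\geq t''(b^{+})^{2}.
\]
Thus $(b^{+})^{2}\leq x$ on $F$. As $k<a<b^{+}$ on $q$, Lemma \ref{Comp} applied
to $b^{+}$ provides $f$.
\end{proof}

We come to the principal result of this section. No attempt has been made to
optimize the exponent.

\begin{theorem}
\label{Cover}For every $k\in H_{+}$ there is $g\in G$ with
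$k\leq g\leq k^{1300}$.
\end{theorem}

\begin{proof}
Let $J=\{-26,\dots,25\}$. To a family $(f_{j})_{j\in J}$ in $G_{+}$ we attach the
elements
\[
g=f_{-26}f_{-25}\cdots f_{25},\qquad z=\bigvee_{j\in J}k^{j}f_{j}k^{-j}.
\]
We call the family a \textit{block} if
\[
f_{j}\leq k^{25}\text{ for all }j\in J\qquad\text{and}\qquad
e<z\leq(k^{-13}gk^{-13})^{+}.
\]
By Zorn's lemma there is a maximal set of blocks $(f_{j}^{\lambda})_{j\in J}$
whose elements $z^{\lambda}$ are pairwise disjoint. For fixed $j$ the elements
$f_{j}^{\lambda}\leq k^{-j}z^{\lambda}k^{j}$ are pairwise disjoint. Let
$f_{j}^{\ast}\in G$ be their supremum ($e$ if there are no blocks), and put
$g_{\ast}=f_{-26}^{\ast}\cdots f_{25}^{\ast}$. Since $f_{j}^{\ast}\leq k^{25}$,
we have $e\leq g_{\ast}\leq k^{1300}$. Moreover
$z^{\lambda}\leq(k^{-13}g_{\ast}k^{-13})^{+}$, so every $z^{\lambda}$ is disjoint
from
\[
y=(k^{13}g_{\ast}^{-1}k^{13})^{+}.
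\]
We claim that $k\leq g_{\ast}$. If not, $p=[g_{\ast}<k]$ is a cell contained in
$s(k)$. We shall contradict maximality by constructing a block with $z\leq y$.

For $t\in p$ we have $(t+1)g_{\ast}^{-1}>t$, and hence $(t-12)y>t+13$. For
$j\in J$ put
\[
y_{j}=k^{25}\wedge k^{-j}yk^{j},\qquad u_{j}=k^{-13-j},\qquad v_{j}=k^{j-13}.
\]
Then for all $t\in p$ and $j\in J$,
\begin{equation}
\begin{aligned}
(t+j-12)y_{j}&>t+j+12,\\
(t+j-12)u_{j}&>t-26,\\
(t+26)v_{j}&>t+j+12.
\end{aligned}\label{Three}
\end{equation}
Choose nets $y_{j,i}\rightarrow y_{j}$, $u_{j,i}\rightarrow u_{j}$ and
$v_{j,i}\rightarrow v_{j}$ in $G$, over a common index set, with
$y_{j,i}\geq e$. By finitely many applications of P3) we may shrink $p$ so that,
for all large $i$, the inequalities (\ref{Three}) hold with
$y_{j,i},u_{j,i},v_{j,i}$ in place of $y_{j},u_{j},v_{j}$. The property of $p'$
in Lemma \ref{Window} passes to smaller cells, so we may shrink $p$ further until
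every $p+j$, $j\in J$, has that property. We obtain $f_{j}\in G_{+}$ such that
$k\leq f_{j}$ on $p+j$, and $f_{j}\leq x$ whenever $x\in G_{+}$ and
\begin{equation}
(t+j-12)x\geq t+j+12\qquad\text{for all }t\in p.\label{Jump3}
\end{equation}
Let $g$ and $z$ be attached to this family. For $t\in p$ we have
$(t+j)f_{j}\geq t+j+1$ for each $j$, so that $(t-26)g\geq t+26$. Consequently, for
all large $i$, both $x=y_{j,i}$ and $x=(u_{j,i}\,g\,v_{j,i})^{+}$ satisfy
(\ref{Jump3}), and so majorize $f_{j}$. Passing to the limit, we get
\[
f_{j}\leq k^{25},\qquad f_{j}\leq k^{-j}yk^{j},\qquad
f_{j}\leq k^{-j}(k^{-13}gk^{-13})^{+}k^{j}.
\]
As $z\geq f_{0}>e$, the family $(f_{j})$ is a block with $z\leq y$. This is the
desired contradiction.
\end{proof}

\section{Universal completeness and uo-completeness}

An \textit{eventual bound} of a net $(x_{i})$ in an $\ell$-group $G$ is an
element $d\in G$ such that eventually $|x_{i}|\leq d$. The net is \textit{order
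null} if its eventual bounds form a non-empty set with infimum $e$. This set is
directed downwards, so for vector lattices the definition is the one used in
\cite{Az}. The net is \textit{uo-null} if $(|x_{i}|\wedge u)$ is order null for
every $u\in G_{+}$. Convergent nets and Cauchy nets are defined from null nets
as in Section 2. This gives the notions of an \textit{order Cauchy complete} and
of a \textit{uo-complete} $\ell$-group. A \textit{band} is a convex
$\ell$-subgroup $B$ which contains the supremum of every subset of $B_{+}$ that
has one in $G$. Its uo-completeness refers to $B$ as an $\ell$-group in its own
right.

\begin{definition}
\upshape An $\ell$-group is \textit{universally complete} if it is laterally
complete and order Cauchy complete.
\end{definition}

An Archimedean vector lattice is order Cauchy complete if and only if it is
Dedekind complete \cite[Proposition 9.10]{OTW}, so in that case this is the usual
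notion. Dedekind completeness itself cannot be used in general, since it implies
the Archimedean property.

\subsection{The main result}

Azouzi \cite{Az} proved that an Archimedean vector lattice is universally
complete if and only if it is uo-complete. The following theorem makes no
assumption on $G$, and applies in particular to every vector lattice. The
implication from (3) to (1) is due to Ball and Davis \cite{BD}.

\begin{theorem}
\label{Main}For an $\ell$-group $G$ the following are equivalent.

\begin{enumerate}
\item[(1)] $G$ is universally complete.

\item[(2)] Every band of $G$, including $G$ itself, is uo-complete.

\item[(3)] $G$ is $\alpha$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3). Let $(x_{i})_{i\in I}$ be $\alpha$-Cauchy in $G$. By
Proposition \ref{Cauchy} it has a limit $h$ in $H=G_{I}$, and by P4) it is enough
to show that $h\in G$. Theorem \ref{Cover} applies to $G\subset H$ and gives
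$g_{i}\in G$ with
\[
|hx_{i}^{-1}|\leq g_{i}\leq|hx_{i}^{-1}|^{1300}.
\]
The exponent does not depend on $i$, so $g_{i}\rightarrow e$. The elements
$a_{i}=g_{i}^{-1}x_{i}$ and $b_{i}=g_{i}x_{i}$ of $G$ satisfy
$a_{i}\leq h\leq b_{i}$, and both nets converge to $h$. In particular $h$ is the
supremum in $H$ of $L=\{x\in G:x\leq h\}$.

Regard $L$ as an increasing net. If $x,y\in L$ and $x,y\geq a_{i}$, then
\[
|xy^{-1}|\leq b_{i}a_{i}^{-1},\qquad|x^{-1}y|\leq a_{i}^{-1}b_{i}.
\]
Both right-hand sides are positive and $\alpha$-converge to $e$, so each has
infimum $e$. Thus $L$ is order Cauchy in $G$. Its order limit is its supremum in
$G$, and hence in $H$. Therefore $h\in G$.

(3)$\Rightarrow$(2). Let $B$ be a band. We first check that a net $(z_{i})$ which
is uo-null in $B$ is $\alpha$-null in $G$. Let $e<g\in G$. If $g$ is disjoint
from $B$, then $|z_{i}|<g$ on $s(g)$. Otherwise there is $u\in B$ with
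$e<u\leq g$, and $(|z_{i}|\wedge u)$ has an eventual bound $d$ with
$u\not\leq d$. Then eventually $|z_{i}|<g$ on the cell $[d<u]$. So Lemma
\ref{Local}(iii) applies.

It follows that a uo-Cauchy net $(x_{i})$ in $B$ has an $\alpha$-limit $x\in G$.
Since $|x_{i}|\wedge|x|\rightarrow|x|$, we have $|x|=\sup(|x_{i}|\wedge|x|)$, and
so $x\in B$. Let $u,d\in B_{+}$ satisfy $|x_{i}x_{j}^{-1}|\wedge u\leq d$ for
$i,j\geq i_{0}$. Taking the limit in $j$, we get
\begin{equation}
|x_{i}x^{-1}|\wedge u\leq d\qquad\text{for all }i\geq i_{0}.\label{Fatou}
\end{equation}
Hence $(x_{i})$ uo-converges to $x$ in $B$.

(2)$\Rightarrow$(1). An order Cauchy net is uo-Cauchy, so it uo-converges. It has
an order bounded tail, so it converges in order.

For lateral completeness we follow the idea of \cite{LC}. Let $A\subset G_{+}$
be a disjoint set, and let $A'\subset G_{+}$ be any disjoint set containing $A$.
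(Here $A'=A$ would do; the extra freedom is used in Corollary \ref{Arch}.) Let
$C$ be the convex $\ell$-subgroup generated by $A'$. The set
\begin{equation}
\{u\in G_{+}:u=\sup(C\cap[e,u])\}\label{Band}
\end{equation}
is closed under products, existing suprema and passing to smaller positive
elements. It is therefore the positive cone of the band $B$ generated by $A'$.

For finite $F\subset A'$ put $y_{F}=\sup F$, with $y_{\emptyset}=e$. Then
\[
|y_{F}y_{F'}^{-1}|=|y_{F}^{-1}y_{F'}|=y_{F\triangle F'}.
\]
Let $u\in B_{+}$ and $v\in C\cap[e,u]$. There are $n$ and a finite
$F_{0}\subset A'$ with $v\leq y_{F_{0}}^{n}$. If $F,F'\subset A$ both contain
$F_{0}\cap A$, then $w=y_{F\triangle F'}\wedge u$ is disjoint from $v$. So
$wv=w\vee v\leq u$, that is $w\leq uv^{-1}$. By (\ref{Band}) the elements
$uv^{-1}$ have infimum $e$. Hence the increasing net $(y_{F})_{F\subset A}$ is
uo-Cauchy in $B$. Its limit is the supremum of $A$ in $B$, and hence in $G$.
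\end{proof}

\subsection{Some applications}

We first recover Azouzi's theorem.

\begin{corollary}
\label{Arch}Every universally complete $\ell$-group is uo-complete. The converse
holds for Archimedean $\ell$-groups.
\end{corollary}

\begin{proof}
The first assertion is part of Theorem \ref{Main}. For the second, take $A'$ to
be a maximal disjoint set in the proof of (2)$\Rightarrow$(1). In an Archimedean
$\ell$-group every band equals its second disjoint complement, so $B=G$.
\end{proof}

The uo-completeness of $G$ alone also has a description in terms of suprema.

\begin{theorem}
\label{Single}An $\ell$-group $G$ is uo-complete if and only if it is order
Cauchy complete and is a band in every $\ell$-group which contains it as a convex
$\ell$-subgroup.
\end{theorem}

\begin{proof}
Let $G$ be uo-complete. We have seen that it is order Cauchy complete. Suppose
that $G$ is convex in $K$ and that $h\in K$ is the supremum of a subset of
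$G_{+}$. Then $h$ is the supremum of the increasing net $L=G\cap[e,h]$. For
$u\in G_{+}$ and $x,y\geq a$ in $L$ we have
\[
|xy^{-1}|\wedge u\leq(ha^{-1})\wedge u,\qquad
|x^{-1}y|\wedge u\leq(a^{-1}h)\wedge u.
\]
The right-hand sides belong to $G$ and decrease to $e$. So $L$ is uo-Cauchy in
$G$. Its limit is its supremum in $G$, and hence in $K$. Thus $h\in G$.

For the converse we first show that, if $(x_{i})$ is uo-Cauchy and $(z_{i})$ is
positive and uo-null, then $(x_{i}z_{i}x_{i}^{-1})$ is uo-null. Let $u\in G_{+}$.
Let $d$ and $j$ be such that $|x_{i}x_{j}^{-1}|\wedge u\leq d$ for $i\geq j$, and
let $d'$ be an eventual bound of $((x_{j}z_{i}x_{j}^{-1})\wedge u)_{i}$. Since
\[
x_{i}z_{i}x_{i}^{-1}\leq|x_{i}x_{j}^{-1}|\,(x_{j}z_{i}x_{j}^{-1})\,
|x_{i}x_{j}^{-1}|,
\]
the element $dd'd$ is an eventual bound of $((x_{i}z_{i}x_{i}^{-1})\wedge u)$.
Taking the infimum first over $d'$ and then over $d$, we see that these bounds
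have infimum $e$.

By (\ref{Birk}) and (\ref{Prod}), the classes of the uo-Cauchy nets indexed by a
directed set $I$ therefore form an $\ell$-subgroup $K$ of $G_{I}$ containing $G$.
Let $h\in K_{+}$ be the class of a positive uo-Cauchy net $(x_{i})$. If
$h\leq u\in G$, then $h$ is also the class of $(x_{i}\wedge u)$. This net is order
Cauchy, so $h\in G$. Thus $G$ is convex in $K$, and by hypothesis it is a band in
$K$. For arbitrary $h\in K_{+}$ we have $h\wedge x_{i}\in G$ and
$h=\sup(h\wedge x_{i})$, so $K=G$. Hence every uo-Cauchy net has an
$\alpha$-limit in $G$, which is its uo-limit as in (\ref{Fatou}).
\end{proof}

Every $\ell$-group $G$ has a \textit{Dedekind--MacNeille completion} $G^{D}$. It
is an order Cauchy complete $\ell$-group containing $G$ as an $\ell$-subgroup,
in which each element is the supremum of a subset of $G$ (see
\cite[Section 4]{Ba1}). The relation between lateral and Dedekind completions was
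settled by Bernau \cite{Be2} for Archimedean $\ell$-groups and studied by
Jakub\'{\i}k \cite{Ja} for strongly projectable ones. The following result needs
neither assumption.

\begin{theorem}
\label{Ded}If $G$ is a laterally complete $\ell$-group, then $G^{D}$ is laterally
complete, and hence universally complete.
\end{theorem}

\begin{proof}
The group $G$ is order dense in $G^{D}$, and each element of $G^{D}$ is the
$\alpha$-limit of an increasing net in $G$. Let $(h_{\lambda})$ be a disjoint
family of positive elements of $G^{D}$. By Theorem \ref{Cover} there are
$g_{\lambda}\in G$ with $h_{\lambda}\leq g_{\lambda}\leq h_{\lambda}^{1300}$.
They are pairwise disjoint, so they have a supremum $g$. Write $h_{F}$ and
$g_{F}$ for the suprema over a finite set $F$ of indices. If
$F,F'\supset F_{0}$, then $h_{F\triangle F'}\leq gg_{F_{0}}^{-1}$, and
$gg_{F_{0}}^{-1}\downarrow e$. So $(h_{F})$ is order Cauchy, and its limit is
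$\sup h_{\lambda}$.
\end{proof}

Suppose that $G$ is order dense in an $\alpha$-complete $\ell$-group $W$. Put
$G_{0}=G$, let $G_{\xi+1}$ be the $\ell$-subgroup of all $\alpha$-limits in $W$
of nets in $G_{\xi}$, and take unions at limit ordinals. By P4), $G_{\xi+1}$ is
the group of $\alpha$-Cauchy nets of $G_{\xi}$ modulo $\alpha$-null nets. So the
$G_{\xi}$ are the \textit{iterated Cauchy completions} of $G$, and do not depend
on $W$ up to isomorphism. Their union is the \textit{$\alpha$-completion} of
\cite{BD}.

By Bernau \cite{Be1}, $G$ also has a \textit{lateral completion} $G^{L}$. This
is a laterally complete $\ell$-group in which $G$ is order dense, and which has
no proper laterally complete $\ell$-subgroup containing $G$.

\begin{corollary}
\label{Hull}The $\alpha$-completion of an arbitrary $\ell$-group $G$ is
$(G^{L})^{D}$.
\end{corollary}

\begin{proof}
By Theorems \ref{Ded} and \ref{Main}, $W=(G^{L})^{D}$ is $\alpha$-complete, and
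$G$ is order dense in it. The union $K$ of the $G_{\xi}$ is closed under
$\alpha$-limits, and hence under the suprema which exist in $W$. So $K\cap G^{L}$
is laterally complete. It follows that $G^{L}\subset K$, and then that $K=W$.
\end{proof}

\subsection{Two examples}

The first example shows that the bands cannot be omitted from condition (2) of
Theorem \ref{Main}, even for vector lattices.

\begin{example}
\label{Lex}\upshape Let $X=\mathbb{R}\times c_{00}$, where $(r,x)\geq0$ means
that $r>0$, or that $r=0$ and $x\geq0$. Let $(e_{n})$ be the unit vectors of
$c_{00}$. The upper bounds of the disjoint sequence $((0,e_{n}))$ are the pairs
$(r,x)$ with $r>0$. There is no least one, so $X$ is not laterally complete.

Let $(x_{i})$ be uo-Cauchy. The net $(|x_{i}-x_{j}|\wedge(1,0))$ has an eventual
bound $d$ which does not majorize $(0,e_{1})$. The first coordinate of $d$ is
then $0$, and so $|x_{i}-x_{j}|\leq d$ for all $i,j$ beyond some $i_{0}$. Thus
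$(x_{i}-x_{i_{0}})_{i\geq i_{0}}$ is an order Cauchy net in the ideal generated
by $d$. This ideal is isomorphic to some $\mathbb{R}^{n}$ with the usual order,
so the net converges in order. Hence $X$ is uo-complete.
\end{example}

For an Archimedean vector lattice, Azouzi's theorem shows that one Cauchy
completion already gives the universal completion. In general the number of steps
needed to reach the group in Corollary \ref{Hull} has no bound. We use the
theorem of Gaifman and Hales (see \cite{So}): there are complete Boolean algebras
of arbitrarily large cardinality which are completely generated by a countable
subalgebra. The idea of combining it with a count of limits is taken from
Avil\'{e}s, Taylor and Tradacete \cite{ATT}, who applied it to adherences of
sublattices of $C(K)$. We add an infinitesimal coordinate to make the sublattice
order dense.

\begin{proposition}
For every ordinal $\gamma$ there is a vector lattice $X$ whose iterated Cauchy
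completion $X_{\gamma}$ is not $\alpha$-complete.
\end{proposition}

\begin{proof}
Let $\kappa_{0}=2^{\aleph_{0}}$ and $\kappa_{\xi+1}=2^{2^{\kappa_{\xi}}}$, and
let $\kappa_{\xi}=\sum_{\eta<\xi}\kappa_{\eta}$ at limit ordinals. Choose a
complete Boolean algebra $\mathbb{B}$ with more than $\kappa_{\gamma}$ elements
which is completely generated by a countable subalgebra $\mathbb{A}$. Let $Z$ be
the vector lattice of locally constant functions from the Stone space of
$\mathbb{B}$ to the lexicographic plane. Let $X$ consist of those functions whose
first coordinate has all its level sets in $\mathbb{A}$. The second coordinate is
unrestricted, so $X$ is an order dense vector sublattice of $Z$. We compute the
$X_{\xi}$ inside the $\alpha$-completion $W$ of $Z$. By continuity $W$ is
abelian, and we write it additively.

Let $B$ be the band of $W$ generated by the constant function
$\varepsilon=(0,1)$. As in the proof of Theorem \ref{Main}, $B$ is closed under
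$\alpha$-limits. Suppose that $x_{i}\rightarrow x$ and $y_{j}\rightarrow y$, and
that the images of the two nets in $W/B$ have the same tail filter. The pairs
$(i,j)$ with $x_{i}-y_{j}\in B$ are then cofinal, so $x-y\in B$. The image of $X$
in $W/B$ has at most $\kappa_{0}$ elements. Counting filters, we find by
induction that the image of $X_{\xi}$ has at most $\kappa_{\xi}$ elements.

For $b\in\mathbb{B}$ put $\chi_{b}=(1_{b},0)\in Z$. If $c\neq0$, then
$\chi_{c}\wedge n\varepsilon\leq\frac{1}{2}\chi_{c}$ for all $n$, so
$\chi_{c}\notin B$ by (\ref{Band}). As $|\chi_{b}-\chi_{b'}|=\chi_{b\triangle b'}$,
the $\chi_{b}$ are distinct modulo $B$. If $b_{i}\uparrow b$ in $\mathbb{B}$, then
$\chi_{b_{i}}\uparrow\chi_{b}$ in $Z$, and hence in $W$. So if $X_{\gamma}$ were
$\alpha$-complete, $\{b:\chi_{b}\in X_{\gamma}\}$ would be a complete subalgebra
containing $\mathbb{A}$, and thus equal to $\mathbb{B}$. The image of
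$X_{\gamma}$ in $W/B$ would then have more than $\kappa_{\gamma}$ elements, which
is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATT}A. Avil\'{e}s, M. A. Taylor and P. Tradacete, Order closure, order
adherence and Fatou norms, arXiv:2609.06689.

\bibitem{Az}Y. Azouzi, Completeness for vector lattices, J. Math. Anal. Appl. 472
(2019), 216--230; arXiv:1710.03128.

\bibitem{Ba1}R. N. Ball, Convergence and Cauchy structures on lattice ordered
groups, Trans. Amer. Math. Soc. 259 (1980), 357--392.

\bibitem{Ba2}R. N. Ball, The structure of the $\alpha$-completion of a lattice
ordered group, Houston J. Math. 15 (1989), 481--515.

\bibitem{BD}R. N. Ball and G. Davis, The $\alpha$-completion of a lattice ordered
group, Czechoslovak Math. J. 33 (1983), 111--118.

\bibitem{Be1}S. J. Bernau, The lateral completion of an arbitrary lattice group,
J. Austral. Math. Soc. 19 (1975), 263--289.

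\bibitem{Be2}S. J. Bernau, Lateral and Dedekind completion of archimedean lattice
groups, J. London Math. Soc. (2) 12 (1976), 320--322.

\bibitem{Bi}E. Bilokopytov, Extensions of operators between ordered vector
spaces, arXiv:2611.08735.

\bibitem{Da}M. R. Darnel, Theory of Lattice-Ordered Groups, Marcel Dekker, New
York, 1995.

\bibitem{Ho}C. Holland, The lattice-ordered group of automorphisms of an ordered
set, Michigan Math. J. 10 (1963), 399--408.

\bibitem{Ja}J. Jakub\'{\i}k, Lateral and Dedekind completions of strongly
projectable lattice ordered groups, Czechoslovak Math. J. 47 (1997), 511--523.

\bibitem{LC}H. Li and Z. Chen, Some loose ends on unbounded order convergence,
Positivity 22 (2018), 83--90.

\bibitem{OTW}M. O'Brien, V. G. Troitsky and J. H. van der Walt, Net convergence
structures with applications to vector lattices, Quaest. Math. 46 (2023);
arXiv:2103.01339.

\bibitem{Pa}F. Papangelou, Some considerations on convergence in abelian
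lattice-groups, Pacific J. Math. 15 (1965), 1347--1364.

\bibitem{So}R. M. Solovay, New proof of a theorem of Gaifman and Hales, Bull.
Amer. Math. Soc. 72 (1966), 282--284.

\bibitem{Ta}M. A. Taylor, Completeness of unbounded convergences, Proc. Amer.
Math. Soc. 146 (2018), 3413--3423.

\bibitem{VG}A. I. Veksler and V. A. Geiler, Order and disjoint completeness of
linear partially ordered spaces, Siberian Math. J. 13 (1972), 30--35.

\end{thebibliography}

\end{document}
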